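\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dO}{d_\Omega}
\newcommand{\eps}{\varepsilon}

\title[Boundary regularity for nonlocal systems]{Optimal boundary regularity and a maximum principle for nonlocal systems related to peridynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove optimal pointwise estimates up to the boundary for strongly coupled systems of nonlocal equations. The matrix kernel is translation invariant, even and symmetric. It may be rough, singular with respect to Lebesgue measure, or indefinite, since ellipticity is required only of the symbol. For systems of order $2s$ with bounded right hand side, solutions are $C^s$ up to the boundary in domains of Dini type, and in particular in all $C^{1,\alpha}$ domains. For kernels without a fixed order we find the exact boundary modulus of continuity. We also prove a maximum principle of Agmon--Miranda type. The estimates are uniform in the peridynamic horizon. They imply that linearized bond-based peridynamics converges to classical elasticity in the maximum norm, at exactly first order. The proofs use energy estimates and duality in place of comparison arguments.
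\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the pointwise behavior, up to the boundary, of solutions $u:\R^d\to\R^N$ of the system
\begin{equation}\label{problem}
\bL u=f\quad\text{in }\Omega,\qquad u=g\quad\text{in }\complement\Omega .
\end{equation}
Here $\Omega\subset\R^d$ is open and bounded, $d\ge2$, and
\begin{equation}\label{operator}
\bL u(x)=\mathrm{p.v.}\int_{\R^d}\bA(h)\big(u(x)-u(x+h)\big)\,\nu(\mathrm dh).
\end{equation}
The measure $\nu\ne0$ is nonnegative and even on $\R^d\setminus\{0\}$, and it integrates $\min\{1,|h|^2\}$. The function $\bA$ is even and Borel, and its values are real symmetric $N\times N$ matrices of norm at most one.

The motivating case is $N=d$, $\bA(h)=h\otimes h/|h|^2$, $\nu=k(h)\dd h$. Then \eqref{problem} describes equilibria in linearized bond-based peridynamics \cite{Silling,MD}. The field $u$ is a displacement, $k(h)$ is the stiffness of the bond $h$, and the maximal length $\delta$ of a bond is called the horizon. As $\delta\to0$ the system turns into that of linearized elasticity. Like its limit, it has no comparison principle.

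Kassmann, Mengesha and Scott \cite{KMS} proved well-posedness for this system. They also proved interior $H^{2s}$ regularity when $k$ is even and comparable to $|h|^{-d-2s}$ on a double cone. For large $p$ their $L^p$ regularity theorem has to assume that $u\in L^p(\Omega)$. As they explain, the scalar proofs of this property do not extend to systems. Later work on such systems includes higher integrability \cite{SM,MS}, $L^p$ solvability in the whole space \cite{AM}, and Calder\'on--Zygmund estimates \cite{MSSY}. For smooth symbols on smooth domains one has the pseudodifferential theory of Vishik and Eskin \cite{Eskin}. We are not aware of a pointwise boundary estimate in the literature for systems with rough kernels.

Our goal is to prove such estimates in optimal form. They involve one scalar function, which comes from Pruitt's work on L\'evy processes \cite{Pruitt}:
\begin{equation}\label{V}
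V(r)=\Big(\int\min\{1,|h|^2/r^2\}\,\nu(\mathrm dh)\Big)^{-1/2}.
\end{equation}
For operators of order $2s$ we have $V(r)\asymp r^s$. For peridynamic kernels with horizon $\delta$ we have $V(r)\asymp r+\delta^{1-s}r^s$ in the fractional case and $V(r)\asymp r+\delta$ in the integrable case. Suppose that $\bL$ is elliptic in the sense of Definition~\ref{def:ell} and that $\partial\Omega$ satisfies the Dini condition \eqref{dini}. We show that
\begin{align}
|u(x)-u(y)|&\le C\,V(1)\,V(|x-y|)\,\|f\|_{L^\infty(\Omega)}&&\text{if }g=0,\label{intro1}\\
\|u\|_{L^\infty(\Omega)}&\le C\,\|g\|_{L^\infty(\complement\Omega)}&&\text{if }f=0.\label{intro2}
\end{align}
These are Theorems~\ref{thm:reg} and~\ref{thm:max}. In particular, solutions are $C^s$ up to the boundary for all the kernels in the regularity theory of \cite{KMS}. The modulus $V$ is optimal for each singular operator and each domain in our class. Estimate \eqref{intro2} is a nonlocal form of the Agmon--Miranda maximum principle \cite{Agmon}. The constants do not depend on the horizon. From this we deduce in Theorem~\ref{thm:limit} that the peridynamic displacement $u_\delta$ and a smooth classical displacement $u_0$ satisfy
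\[
\|u_\delta-u_0\|_{L^\infty(\Omega)}\le C\delta .
\]
The reverse inequality also holds, unless $\nabla u_0$ vanishes on $\partial\Omega$. Convergence in $L^2$ goes back to \cite{MD}.

For a single equation with a nonnegative kernel, boundary regularity is well developed. The $C^s$ estimate is due to Ros-Oton and Serra for the fractional Laplacian and for stable operators \cite{RS14,RS16}; see also Grubb \cite{Grubb}. Ros-Oton and Weidner \cite{RW} proved it for rough kernels comparable to $|h|^{-d-2s}$, and Kim and Weidner \cite{KW} allowed H\"older continuous coefficients. The result closest to \eqref{intro1} is that of Grube and Ros-Oton \cite{GR}. It covers all symmetric L\'evy operators with symbol comparable to $|\xi|^{2s}$, in $C^{1,\omega}$ domains with $\int_0^1\omega(t)^s\dd t/t<\infty$. Our condition \eqref{dini} is weaker; it is the one found by Grube \cite{Grube} for scalar stable operators. For isotropic scalar operators of variable order, the role of $V$ is known from \cite{BGR,KKLL}. The results for rough kernels in this list rely on comparison principles or Harnack inequalities. Neither is available for \eqref{operator}.

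Our proof has three steps. First, translating a solution into the domain does not change its energy, and this gives the sharp $L^2$ bound in thin boundary layers. This device is due to Savar\'e \cite{Savare} and was applied to the fractional Laplacian by Borthagaray and Nochetto \cite{BN}. Second, in a half-space tangential differences commute with the resolvent. The layer bound therefore becomes a pointwise bound for a high power of the resolvent. Third, we pair the solution in $\Omega$ with a Green function of the tangent half-space, assembled from these powers. The error comes from the thin region between the two boundaries, and the Dini condition allows us to absorb it. We never flatten the boundary, since for singular $\nu$ this would not be a small perturbation. We treat only translation invariant even kernels. Without evenness the boundary exponent can change, already for one equation \cite{DRSV}.

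The paper is arranged as follows. Section~\ref{sec:var} contains the assumptions, examples and local energy estimates. In Section~\ref{sec:reg} we state and prove the two main theorems. Section~\ref{sec:limit} treats the limit of vanishing horizon.

\section{Variational Formulation}\label{sec:var}

\subsection{Notation and definitions}

The function $V$ is nondecreasing and $V(r)/r$ is nonincreasing. Hence $V$ is subadditive and locally Lipschitz, with $0\le rV'/V\le1$. A \emph{slab} of width $\ell$ is the closed region between two parallel hyperplanes at distance $\ell$. We regard $\R^d$ as a slab of infinite width.

\begin{definition}\label{def:ell}
The operator $\bL$ is \emph{elliptic} if, for some $\Lambda\ge1$,
\begin{equation}\label{E}
\bM(\xi):=\int(1-\cos\xi\cdot h)\,\bA(h)\,\nu(\mathrm dh)\ge\Lambda^{-1}V(1/|\xi|)^{-2}\,\mathbb I\qquad(\xi\ne0),
\end{equation}
and one of the following holds.

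\emph{Singular case.} There are $s\in(0,1]$ and $\gamma\in[0,1]$ such that, for $0<r\le R$ and all slabs $\Pi$ of width $\ell\le r$,
\begin{equation}\label{S}
V(r)\le\Lambda(r/R)^sV(R),\qquad \nu(\Pi\setminus B_r)\le\Lambda(\ell/r)^\gamma V(r)^{-2}.
\end{equation}
In this case we set $\tau_0=0$.

\emph{Integrable case.} $\nu=\delta^{-d-2}k(h/\delta)\dd h$, where $0<\delta\le1$ and $k\in L^1$ vanishes outside $B_1$. In this case we set $\tau_0=\delta$, $s=1$ and $\gamma=0$.
\end{definition}

The second inequality in \eqref{S} always holds with $\gamma=0$, so it does not restrict the operator. A larger $\gamma$ will allow rougher domains. In the integrable case $V(r)\asymp r+\delta$, and \eqref{S} holds for $r\ge\delta$.

A \emph{scale} is a positive number that is at least $\tau_0$. Constants $C$ depend only on $d,N,s,\gamma,\Lambda,\Omega$, and in the integrable case on $k$. They never depend on $\delta$. For a scale $\tau$, let $\pi_\tau$ be the unit mass at $\tau$ plus the measure $\mathrm dR/R$ on $(\tau,\infty)$. By \eqref{S}, for $b>0$ and $r\ge\tau$,
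\[
\int_{[\tau,r]}V^b\dd\pi_\tau\le C_bV(r)^b,\qquad \int_r^\infty V(R)^{-b}\,\frac{\mathrm dR}R\le C_bV(r)^{-b}.
\]
We use these bounds without comment. We also have
\begin{equation}\label{moments}
\int_{|h|\ge r}V(|h|)\,\nu(\mathrm dh)\le\frac2{V(r)},\qquad \int_{|h|\le r}|h|V(|h|)\,\nu(\mathrm dh)\le\frac{2r}{V(r)}.
\end{equation}
Indeed, $V(t)\le\nu(|h|\ge t)^{-1/2}$ and $V(t)\le t(\int_{|h|\le t}|h|^2\dd\nu)^{-1/2}$. Moreover, every finite measure $\mu$ on $\R$ satisfies $\int\mu([t,\infty))^{-1/2}\mu(\mathrm dt)\le2\mu(\R)^{1/2}$, and likewise with $(-\infty,t]$.

Write $\Delta_hu=u(\cdot+h)-u$, and let $(\cdot,\cdot)$ be the $L^2$ inner product. Let $S$ be the space of $u\in L^2(\R^d;\R^N)$ with $\int\|\Delta_hu\|_2^2\,\nu(\mathrm dh)<\infty$. It is stable under multiplication by bounded Lipschitz functions. Put
\[
\cE(u,v)=\frac12\int\big(\Delta_hu,\bA(h)\Delta_hv\big)\,\nu(\mathrm dh),\qquad\cE(u)=\cE(u,u).
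\]
For an open set $D$ let $S_D=\{u\in S:u=0\text{ a.e. in }\complement D\}$ and $d_D(x)=\operatorname{dist}(x,\complement D)$. For $u\in S$ and $f\in L^2$, we say that $\bL u=f$ in $D$ if $\cE(u,\phi)=(f,\phi)$ for all $\phi\in S_D$.

By Plancherel's theorem, \eqref{E}, and the inequality $\min\{1,|h||\xi|\}\le V(|h|)/V(1/|\xi|)$,
\begin{equation}\label{korn}
\cE(u)\asymp\int\|\Delta_hu\|_2^2\,\nu(\mathrm dh)\asymp\int\frac{|\hat u(\xi)|^2}{V(1/|\xi|)^2}\dd\xi,\qquad
\|\Delta_hu\|_2\le CV(|h|)\,\cE(u)^{1/2}.
\end{equation}
Taking $|h|=2\operatorname{diam}\Omega$ gives $\|u\|_2\le CV(1)\cE(u)^{1/2}$ on $S_\Omega$. Thus $\bL u=f$ in $\Omega$ has a unique solution $u\in S_\Omega$, and
\begin{equation}\label{L2}
\|u\|_2\le CV(1)^2\|f\|_{L^2(\Omega)}.
\end{equation}
Finally, for bounded Lipschitz $\eta$, the symmetry of $\bA(h)$ gives the usual localization formula
\begin{equation}\label{IMS}
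\cE(\eta u)=\cE(u,\eta^2u)+\frac12\iint(\Delta_h\eta(y))^2\,u(y)\cdot\bA(h)u(y+h)\,\nu(\mathrm dh)\dd y .
\end{equation}

\subsection{Examples of kernels}

In the first two examples $N=d$, $\bA(h)=h\otimes h/|h|^2$, and $\nu=k\dd h$ with $k$ even.

\emph{Example 1.} Let $0<s<1$ and let $\mathcal C$ be an open double cone. As in \cite[Section 3]{KMS}, let $k\asymp|h|^{-d-2s}\one_{\mathcal C}$ or $k\asymp|h|^{-d-2s}\one_{\mathcal C\cap B_1}$. Then $V(r)\asymp r^s$ or $V(r)\asymp r^s+r$, respectively, and \eqref{S} holds with $\gamma=1$. To obtain \eqref{E}, integrate only over $|h|\le1/|\xi|$, where $1-\cos\xi\cdot h\ge(\xi\cdot h)^2/4$. Then use that $\int_{\mathcal C\cap\mathbb S^{d-1}}(e\cdot\theta)^2(e'\cdot\theta)^2\dd\theta\ge c$ for all unit vectors $e,e'$.

\emph{Example 2.} Let $k\ge0$ be any nonzero integrable function that vanishes outside $B_1$. As above, $\bM(\xi)\ge c|\xi|^2\mathbb I$ for $|\xi|\le1$. For $\xi\ne0$ the symbol is continuous and positive definite, and it has a positive definite limit at infinity. Hence \eqref{E} holds.

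Replacing $k$ by $\delta^{-d-2}k(\cdot/\delta)$ turns $V(r)$ into $\delta V(r/\delta)$ and $\bM(\xi)$ into $\delta^{-2}\bM(\delta\xi)$. So in both examples $\Lambda$ is independent of the horizon.

\emph{Example 3.} Let $0<s<1$. Suppose that $\nu(B_{2r}\setminus B_r)\le Cr^{-2s}$ for all $r$ and that $\bM(\xi)\ge c|\xi|^{2s}\mathbb I$. Since $\bM(\xi)\le2V(1/|\xi|)^{-2}\mathbb I$, we have $V(r)\asymp r^s$, and $\bL$ is elliptic. The measure may be singular, and $\bA$ may be indefinite. This class contains the scalar operators of \cite{GR} and the fractional Lam\'e--Navier operators of \cite{Scott}.

\subsection{Local averages}

Solutions are not known in advance to be bounded, so we work with averages. Let $\beta_R=|B_R|^{-1}\one_{B_R}$ and
\[
m_Ru=(\beta_R*|u|^2)^{1/2},\qquad \Gamma_Ru=\Big(\int_{|h|\le R}|\Delta_hu|^2\,\nu(\mathrm dh)\Big)^{1/2},\qquad e_Ru=m_Ru+V(R)\,m_R(\Gamma_Ru).
\]
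Covering arguments and the Cauchy--Schwarz inequality give, for $r\le R$ and $c\ge1$,
\begin{equation}\label{averages}
\begin{gathered}
m_ru\le(R/r)^{d/2}m_Ru,\qquad m_Ru(x)\le C\sup_{B_R(x)}m_ru,\\
m_{cR}u\le C_c\,\beta_{(c+1)R}*m_Ru,\qquad \int|u||v|\le\int m_Ru\;m_Rv .
\end{gathered}
\end{equation}
The following norm keeps track of long-range interactions. For a scale $R$ and a finite measure $\mu\ge0$, set
\[
\|\mu\|_R=\mu(\R^d)+\sup\frac{V(r)^2}{V(R)^2}\Big(1+\frac r\ell\Big)^\gamma\mu(\Pi\setminus B_r),
\]
with the supremum taken over $r\ge R$ and slabs $\Pi$ of width $\ell\in[R,\infty]$. The measure $\nu_R=V(R)^2\,\nu|_{\{|h|>R\}}$ satisfies $\|\nu_R\|_R\le C$, and so does $\beta_{CR}$. Also $\|\mu\|_R\le\|\mu\|_t$ for $t\le R$.

\emph{The symbol $a_R$ denotes a function $\beta_{CR}*\mu$ with $\mu$ even and $\|\mu\|_R\le C$. Like the constant $C$, it may change from one occurrence to the next.} Clearly $\sup_{|y|\le CR}a_R(\cdot+y)\le a_R$. For scales $t\le R$ we introduce the weights
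\[
W^D_{t,R}=V\big((d_D+t)\wedge R\big),\qquad \vartheta_R=\frac{V(R)^2}{V(\dO+R)^2}.
\]

\begin{lemma}\label{lem:kernels}
Let $t\le R$ be scales.
\begin{itemize}
\item[i)] If $\mu_1,\dots,\mu_l$ have mass at most one, then $\|\mu_1*\dots*\mu_l\|_R\le Cl^4\max_i\|\mu_i\|_R$. In particular $\|a_R\|_R\le C$ and $a_t*a_R\le a_R$.
\item[ii)] For $r\ge0$ and a slab $\Pi$ of width $\ell\in(0,\infty)$,
\[
\int_{\Pi\setminus B_r}a_R\le C\,\frac\ell{\ell+R}\Big(\frac{\ell+R}{r+R}\Big)^\gamma\frac{V(R)^2}{V(r+R)^2}.
\]
\item[iii)] For $W=W^D_{t,R}$ we have $a_t*\big(Wa_R(\cdot-x)\big)\le Wa_R(\cdot-x)$ and $a_t*W\le CW$. The last bound also holds for $R=\infty$.
\item[iv)] $a_R*\vartheta_R\le C\vartheta_R$.
\end{itemize}
\end{lemma}

\begin{proof}
i) If $x_1+\dots+x_l\in\Pi\setminus B_r$, then $|x_i|\ge r/l$ for some $i$. When the other terms are fixed, $x_i$ lies in a translate of $\Pi$. The weight in $\|\cdot\|_R$ grows by a factor of at most $l^3$ when $r/l$ is replaced by $r$, and it is at most $2l^3$ if $r<lR$.

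ii) For $\ell\ge R$ this follows from $\|a_R\|_R\le C$. For $\ell<R$, use $\sup_{|y|\le R}a_R(\cdot+y)\le a_R$ and average over the translations of length at most $R$ normal to $\Pi$. This gives the factor $\ell/R$ and an integral over a slab of width $3R$ outside $B_{(r-R)_+}$.

iii) Subadditivity gives $W(y+h)\le W(y)\big(1+V(|h|\wedge R)/V(t)\big)$. For $b\ge V(t)$, the integral of $a_t$ over $\{V(|h|)>b\}$ is at most $CV(t)^2/b^2$. Hence $\int V(|h|)a_t(h)\dd h\le CV(t)$. So the measure $\mu=\big(1+V(|h|\wedge R)/V(t)\big)a_t(h)\dd h$ has bounded mass. Since $\mu\le2V(R)V(t)^{-1}a_t$, also $\|\mu\|_R\le C$.

iv) Split the convolution at the point $x$ into the regions $|h|<(\dO(x)+R)/2$ and $|h|\ge(\dO(x)+R)/2$. In the first, $\vartheta_R(x-h)\le4\vartheta_R(x)$. In the second, $\vartheta_R\le1$ and the mass of $a_R$ is at most $C\vartheta_R(x)$.
\end{proof}

We call $\phi$ \emph{normalized on} $B_R(x)$ if it vanishes outside this ball and $\|\phi\|_2=|B_R|^{-1/2}$. Then $a_R*m_R\phi\le a_R(\cdot-x)$, and $m_Ru(x)$ is the maximum of $(u,\phi)$ over all such $\phi$.

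\subsection{Local energy estimates}

\begin{lemma}\label{lem:cacc}
Let $R$ be a scale, $\lambda\ge0$ and $0<|h|\le R$. Let $u\in S$ solve $\bL u+\lambda u=f$ in $D$. If $u\in S_D$ or $B_{3R}(x)\subset D$, then at the point $x$
\[
\lambda^{1/2}V(R)\,m_Ru+e_Ru+\frac{V(R)}{V(|h|)}m_R(\Delta_hu)\le a_R*\big(m_Ru+V(R)^2m_Rf\big),
\]
with $a_R$ independent of $\lambda$.
\end{lemma}

\begin{proof}
Take a standard cutoff $\eta\in C_c^\infty(B_{3R}(x))$ equal to one on $B_{2R}(x)$, and test with $\eta^2u$. By \eqref{IMS} and the symmetry between $y$ and $y+z$,
\[
\cE(\eta u)+\lambda\|\eta u\|_2^2\le\|\eta f\|_2\|\eta u\|_2+C\int_{B_{3R}(x)}\int\min\Big\{1,\frac{|z|^2}{R^2}\Big\}|u(y)||u(y+z)|\,\nu(\mathrm dz)\dd y .
\]
The last term is at most $CR^dV(R)^{-2}\,m_{3R}u\,(m_{4R}u+\nu_R*m_{3R}u)$, evaluated at $x$. Now apply \eqref{averages} on the right and \eqref{korn} to $\eta u$ on the left.
\end{proof}

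Fix $\kappa$ such that the function $a_R$ of Lemma~\ref{lem:cacc} has mass at most $\kappa^{1/2}/2$ for every scale $R$. Put $\lambda_R=\kappa V(R)^{-2}$. Let $\bL_D$ be the self-adjoint operator on $L^2(D)$ defined by the form $(\cE,S_D)$, and set
\[
T_R=T_R^D=\lambda_R(\bL_D+\lambda_R)^{-1}.
\]
We view $T_R$ as a self-adjoint operator on $L^2(\R^d)$, restricting to $D$ and extending by zero. By Lemma~\ref{lem:cacc}, the bounded function $Z=m_R(T_Rf)$ satisfies $Z\le\mu*Z+a_R*m_Rf$, where $\mu$ has mass at most $1/2$ and $\|\mu\|_R\le C$. By Lemma~\ref{lem:kernels}\,i), the Neumann series $\sum_l\mu^{*l}$ has bounded norm $\|\cdot\|_R$. Summing it and using Lemma~\ref{lem:cacc} again, we obtain for every open set $D$
\begin{equation}\label{resolvent}
e_R(T_Rf)+\frac{V(R)}{V(|h|)}m_R(\Delta_hT_Rf)\le a_R*m_Rf\qquad(0<|h|\le R).
\end{equation}

For an integer $p\ge1$, the spectral theorem gives $\frac{\mathrm d}{\mathrm dR}T_R^p=-2p\frac{V'(R)}{V(R)}T_R^p(I-T_R)$. Hence, for scales $\tau\le r$, we have on $L^2(D)$
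\begin{equation}\label{decomp}
I=T_r^p+\int_{[\tau,r]}P_R(I-T_R)\,\pi_\tau(\mathrm dR),\qquad I-T_R=\lambda_R^{-1}\bL_DT_R .
\end{equation}
Here $P_\tau=\sum_{j=0}^{p-1}T_\tau^j$, and for $R>\tau$ we have $P_R=c(R)T_R^p$ with $0\le c(R)\le2p$.

\section{Boundary Regularity of Solutions}\label{sec:reg}

\subsection{Setup and main results}

We assume that there are $r_\Omega\in(0,1]$ and a nondecreasing function $\omega:[0,\infty)\to[0,1]$ with the following property. Each point of $\partial\Omega$ can be taken to the origin by a rigid motion, after which
\[
\Omega\cap B_{r_\Omega}=\{y_d>\varphi(y')\}\cap B_{r_\Omega},\qquad\varphi\in C^1(\R^{d-1}),\quad\varphi(0)=0,\quad|\nabla\varphi(y')|\le\omega(|y'|).
\]
We further assume that
\begin{equation}\label{dini}
\int_0^1\Theta(\omega(t))\,\frac{\mathrm dt}t<\infty,\qquad\text{where}\quad
\Theta(b)=\begin{cases}b&\text{if }2s+\gamma>1,\\ b\log(e/b)&\text{if }2s+\gamma=1,\\ b^{2s+\gamma}&\text{if }2s+\gamma<1.\end{cases}
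\end{equation}
Every bounded $C^{1,\alpha}$ domain qualifies. For Examples 1 and 2, \eqref{dini} is the classical Dini condition.

\begin{theorem}\label{thm:reg}
Let $\bL$ be elliptic and let $\Omega$ satisfy \eqref{dini}. For $f\in L^\infty(\Omega;\R^N)$, let $u\in S_\Omega$ solve $\bL u=f$ in $\Omega$.
\begin{itemize}
\item[a)] We have $|u|\le CV(1)V(\dO)\|f\|_\infty$ a.e. in $\Omega$, and
\[
|u(x)-u(y)|\le CV(1)V(|x-y|)\|f\|_\infty\qquad\text{for a.e. }x,y\in\R^d.
\]
In particular, $u\in C^s(\R^d;\R^N)$ in Examples 1 and 3.
\item[b)] In the singular case, for all $f$ in an open dense subset of $C^1(\overline\Omega;\R^N)$,
\[
\liminf_{t\to0}\frac1{tV(t)}\int_{\{\dO\le t\}}|u|>0 .
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:max}
Let $\bL$ be elliptic and let $\Omega$ satisfy \eqref{dini}. If $u\in S$ and $\bL u=0$ in $\Omega$, then
\[
\|u\|_{L^\infty(\Omega)}\le C\|u\|_{L^\infty(\complement\Omega)}.
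\]
\end{theorem}

\begin{remark}
By Theorem~\ref{thm:reg}, duality and interpolation, the solution operator is bounded on $L^p(\Omega)$ for $1\le p\le\infty$. On these domains the hypothesis $u\in L^p(\Omega)$ in \cite[Theorem 3.2\,b)]{KMS} is therefore always satisfied.
\end{remark}

\subsection{Estimates in boundary layers}

Call $D$ \emph{$R$-flat} if, in each ball of radius $10R$, it coincides with a rotated epigraph of a $1$-Lipschitz function. Half-spaces are $R$-flat for all $R$, and $\Omega$ is $R$-flat for $R\le r_\Omega/20$. We fix an integer $n>1/s$.

In this subsection and the next we use only \eqref{E} and the validity of \eqref{S} for $r\ge\tau_0$. These are preserved by dilations and by multiplying $\nu$ by a constant. So in the proofs we may take $R=1$ and $V(1)=1$.

\begin{lemma}\label{lem:layer}
Let $t\le R$ be scales and let $D$ be $R$-flat. For $1\le j\le n$ and $|z|\le t$,
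\[
e_R(\Delta_zT_R^jf)+\frac{V(R)}{V(t)}\,m_R\big(\one_{\{d_D\le t\}}T_R^jf\big)\le\Big(\frac tR\Big)^{\frac j{2n}}a_R*m_Rf .
\]
The bound for the second term also holds for $t>R$.
\end{lemma}

\begin{proof}
The last sentence follows from \eqref{resolvent}. Let $R=V(1)=1$, $T=T_1$, $v=T^jf$ and $b=(j-1)/(2n)$. We argue by induction on $j$. We know that, for all scales $t\le1$,
\begin{equation}\label{ind}
e_1(\Delta_zv)+m_1(\Delta_zT^{j-1}f)\le t^b\,a_1*m_1f\qquad(|z|\le t).
\end{equation}
For $j=1$ this follows from \eqref{resolvent}. For $j>1$ it is the induction hypothesis, applied to $Tf$ and to $f$.

\emph{Localization.} Fix $x$, and let $G$ denote any quantity of the form $(a_1*m_1f)(x)$. Take a cutoff $\eta\in C_c^\infty(B_4(x))$ equal to one on $B_3(x)$, and let $w=\eta v$. Then $\bL w=F$ in $D$, where
\[
F=\kappa\eta(T^{j-1}f-v)+K_\eta v,\qquad K_\eta v(y)=-\mathrm{p.v.}\int\Delta_h\eta(y)\,\bA(h)v(y+h)\,\nu(\mathrm dh).
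\]
For $|h|\le1$ write $v(y+h)=v(y)+\Delta_hv(y)$. By evenness, this part of $K_\eta v$ is bounded by $C\|\eta\|_{C^2}(|v|+\Gamma_1v)$, and it vanishes at distance greater than one from $\operatorname{supp}\eta$. The same bound justifies the equation for $w$, by truncation of $\nu$. The part $|h|>1$ has $L^2$ norm at most $\|\eta v\|_2+\int\|\eta\,v(\cdot+h)\|_2\,\nu_1(\mathrm dh)$. Thus, for any $\tilde\eta\in C_c^2(B_5(x))$ and $\tilde v\in S$,
\[
\|K_{\tilde\eta}\tilde v\|_2+\cE(\tilde\eta\tilde v)^{1/2}\le\|\tilde\eta\|_{C^2}\,(a_1*e_1\tilde v)(x),
\]
where the bound on the energy comes from the product rule. Hence $\|F\|_2+\|w\|_2\le G$. Since $\Delta_z(K_\eta v)=K_{\eta(\cdot+z)}\Delta_zv+K_{\Delta_z\eta}v$, \eqref{ind} also gives
\[
\|\Delta_zF\|_2+\cE(\Delta_zw)^{1/2}\le\sigma^bG\qquad\text{for scales }\sigma\le1\text{ and }|z|\le\sigma .
\]
Averaging the squares over $|z|\le\sigma$ and using \eqref{korn}, we get
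\begin{equation}\label{fourier}
\|\hat F\|_{L^2(|\xi|\ge1/\sigma)}\le\sigma^bG,\qquad\|\hat w\|_{L^2(|\xi|\ge1/\sigma)}\le\sigma^bV(\sigma)G\le\sigma^{b+s}G .
\end{equation}

\emph{Translation.} Use coordinates in which $D$ is an epigraph in $B_{10}(x)$. If $|z|\le t$ and $z_d\le-|z'|$, then $w(\cdot+z)\in S_D$. Since $\cE$ is symmetric and translation invariant,
\[
\cE(\Delta_zw)=-2\cE(w,\Delta_zw)=-2(F,\Delta_zw)\le C\int\min\{1,t|\xi|\}\,|\hat F||\hat w|\dd\xi .
\]
We split the integral dyadically and use \eqref{fourier}. As $j/n\le1$ and $2b+s>j/n$,
\[
\cE(\Delta_zw)\le G^2\Big(t+\sum_{\sigma=2^it\le1,\ i\ge0}\frac t\sigma\,\sigma^{2b+s}\Big)\le t^{j/n}G^2 .
\]
The function $z\mapsto\cE(\Delta_zw)^{1/2}$ is even and subadditive, so this bound extends to all $|z|\le2t$. By \eqref{korn} it controls $e_1(\Delta_zv)(x)$, because $\Delta_zw$ has bounded support and equals $\Delta_zv$ on $B_2(x)$ when $|z|\le1$. It also gives
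\begin{equation}\label{second}
\|\Delta_z^2w\|_2\le V(t)\,t^{j/(2n)}G\qquad(|z|\le2t).
\end{equation}
Take $z=(0,\dots,0,-2t)$. If $y\in B_1(x)$ and $d_D(y)\le t$, then $y+z$ and $y+2z$ lie outside $D$. Hence $v(y)=\Delta_z^2w(y)$, and \eqref{second} completes the induction.
\end{proof}

\subsection{Pointwise estimates in a half-space}

We use the following standard inequality of Marchaud type. Let $F$ be a locally square integrable function on $\R^{d'}$ with values in a Hilbert space. For $l\ge1$, $0<t\le\rho$, and concentric balls,
\begin{equation}\label{marchaud}
\frac{\|F\|_{L^2(B_t)}}{t^{d'/2}}\le C\frac{\|F\|_{L^2(B_{C\rho})}}{\rho^{d'/2}}+C\sum_{\sigma=2^it\le\rho,\ i\ge0}\sigma^{-d'/2}\sup_{|z|\le\sigma}\|\Delta_z^lF\|_{L^2(B_{C\rho})},
\end{equation}
where $C=C(l,d')$. To prove it, define $J_\sigma$ by $I-J_\sigma=|B_\sigma|^{-1}\int_{B_\sigma}(-\Delta_z)^l\dd z$. Then $J_\sigma$ is convolution with a function bounded by $C\sigma^{-d'}\one_{B_{l\sigma}}$. Write $F=(I-J_t)F+J_tF$ and telescope $J_t$ over the dyadic values of $\sigma$. Finally use $J_\sigma-J_{2\sigma}=J_\sigma(I-J_{2\sigma})-J_{2\sigma}(I-J_\sigma)$ and the Cauchy--Schwarz inequality.

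\begin{proposition}\label{prop:half}
There is an integer $q=q(d,s)$ such that, if $D$ is a half-space or $D=\R^d$, then for all scales $t\le R$
\[
m_t(T_R^qf)\le\frac{W^D_{t,R}}{V(R)}\;a_R*m_Rf .
\]
For $D=\R^d$ the quotient equals one.
\end{proposition}

\begin{proof}
Let $R=V(1)=1$. Fix an integer $l>d/(2s)$ and put $q=n+l$. Let $D=\{x_d>0\}$. We may assume $x_d\ge-t$, since otherwise the left side vanishes at $x$. Put $\rho=(d_D(x)+t)\wedge1$.

\emph{Normal direction.} Let $w=\eta T^nf$ and $G$ be as in the previous proof. Apply \eqref{marchaud}, with second differences and center $x_d$, to the function $y_d\mapsto w(\cdot,y_d)\in L^2(\R^{d-1})$. By Lemma~\ref{lem:layer} with $j=n$, the first term on the right is at most $V(\rho)G$. By \eqref{second}, the sum is at most $\sum_\sigma V(\sigma)G\le V(\rho)G$. Therefore
\begin{equation}\label{slab}
t^{-1/2}\|T^nf\|_{L^2(B_3(x)\cap\{|y_d-x_d|<t\})}\le V(\rho)\,(a_1*m_1f)(x).
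\end{equation}

\emph{Tangential directions.} If $z_d=0$, then $\Delta_z$ commutes with $T$, so $\Delta_z^lT^qf=T^n(\Delta_zT)^lf$. For $|z|\le\sigma$ and $t\le\sigma\le1$, \eqref{resolvent} gives
\begin{equation}\label{tang}
m_1\big((\Delta_zT)^lf\big)\le\sigma^{ls}\,a_1*m_1f .
\end{equation}
Apply \eqref{marchaud}, between the radii $t$ and $1$ and with center $x'$, to the function
\[
y'\mapsto t^{-1/2}\,T^qf(y',\cdot)\in L^2(x_d-t,x_d+t).
\]
We bound its right side by \eqref{slab}, used at boundedly many points of height $x_d$, and by \eqref{tang}. The result is
\[
m_t(T^qf)(x)\le V(\rho)G\Big(1+\sum_\sigma\sigma^{ls-(d-1)/2}\Big)\le V(\rho)G.
\]

If $D=\R^d$, then $T$ commutes with every $\Delta_z$. In that case \eqref{resolvent}, \eqref{tang} and \eqref{marchaud} with $d'=d$ give the claim directly.
\end{proof}

\subsection{Boundary decay in curved domains}

The next proposition is the main step of the paper.

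\begin{proposition}\label{prop:main}
There is $R_*\in(0,r_\Omega/20]$, with the same dependence as the constants $C$, such that the following holds. Let $\tau\le R_0\le R_*$ be scales, let $f\in L^2$, and let $u\in S_\Omega$ solve $\bL u=f$ in $\Omega$. Then
\[
Q:=\sup_{\R^d}\frac{m_\tau u}{W^\Omega_{\tau,R_0}}\le C\Phi+C\,\frac{\|m_{R_0}u\|_\infty}{V(R_0)},\qquad\text{where }\ \Phi=\int_{[\tau,R_0]}V(R)\|m_Rf\|_\infty\,\pi_\tau(\mathrm dR).
\]
\end{proposition}

\begin{proof}
The number $Q$ is finite because $u\in L^2$. By \eqref{averages},
\begin{equation}\label{Phi}
V(t)\|m_tf\|_\infty\le C\Phi\qquad(\tau\le t\le R_0).
\end{equation}
Let $\alpha=1/(2n)$, and let $\eps\in(0,1)$ be a number to be fixed at the end. Choose $r_*\le r_\Omega/20$ with
\[
4\omega(4r_*)\le\eps,\qquad\int_0^{8r_*}\Theta(\omega(r))\,\frac{\mathrm dr}r\le\eps,
\]
and set $R_*=\eps r_*$. It suffices to treat the case $\eps\tau\ge\tau_0$. Indeed, in the remaining case we apply the result at the scale $\tau/\eps$ and use \eqref{averages} and \eqref{Phi}; if $\tau/\eps>R_0$, then \eqref{averages} alone is enough. The constants in Steps 1--5 do not depend on $\eps$.

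Fix $x_0$ with $m_\tau u(x_0)\ne0$, and put $V_0=W^\Omega_{\tau,R_0}(x_0)$. Use the coordinates attached to a point of $\partial\Omega$ nearest to $x_0$, and let $H=\{y_d>0\}$. Then $x_0$ lies on the $y_d$-axis, $d_H(x_0)=\dO(x_0)$, and $|x_0|\le\max\{\dO(x_0),\tau\}$. Choose $\phi$ normalized on $B_\tau(x_0)$ with $(u,\phi)=m_\tau u(x_0)$.

\emph{Step 1: bounds for $u$.} For $\tau\le t\le R_0$ let $X_t=C(Q+\Phi)W^\Omega_{t,R_0}$. By \eqref{averages} and \eqref{Phi}, $m_tu+V(t)^2m_tf\le X_t$. By Lemma~\ref{lem:kernels}\,iii), this bound survives convolution with $a_t$. We apply Lemma~\ref{lem:cacc} to $u$, and Lemma~\ref{lem:layer} with $j=1$ to $u=T_t^\Omega(u+f/\lambda_t)$. For every scale $\ell$ this gives
\begin{equation}\label{X}
e_tu+\nu_t*m_tu\le X_t,\qquad m_t(\one_{\{\dO\le4\ell\}}u)\le\frac{V(\ell)}{V(t)}\Big(\frac\ell t\Big)^\alpha X_t .
\end{equation}

\emph{Step 2: the Green function of $H$.} Let $T_R=T_R^H$, and use \eqref{decomp} with $p=2q$ and $r=R_0$. In $H$ we have
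\begin{equation}\label{phidec}
\phi=T_{R_0}^p\phi+\int_{[\tau,R_0]}\bL_Hw_R\,\pi_\tau(\mathrm dR),\qquad w_R=\lambda_R^{-1}P_RT_R\phi .
\end{equation}
If $\psi$ is normalized on $B_R(y)$, then $(T_R^q\phi,\psi)\le m_\tau(T_R^q\psi)(x_0)$. So Proposition~\ref{prop:half} gives
\begin{equation}\label{dual}
m_R(T_R^q\phi)\le\frac{V_0}{V(R)}\,a_R(\cdot-x_0).
\end{equation}
Recall that $\bL_Hw_R=P_R(I-T_R)\phi$. A second application of Proposition~\ref{prop:half} yields, for $\tau\le t\le R$,
\[
m_tw_R+V(t)^2m_t(\bL_Hw_R)\le Y_t:=V_0\,W^H_{t,R}\;a_R(\cdot-x_0).
\]
For $R=\tau$ this follows from \eqref{resolvent} alone. Exactly as in Step 1 we conclude that
\begin{equation}\label{Y}
e_tw_R+\nu_t*m_tw_R\le Y_t,\qquad m_t(\one_{\{d_H\le4\ell\}}w_R)\le\frac{V(\ell)}{V(t)}\Big(\frac\ell t\Big)^\alpha Y_t .
\end{equation}

\emph{Step 3: a cutoff.} Let $r_j=2^j\tau$ for $j\ge0$. Take a partition of unity $(\psi_j)$ with $|\nabla\psi_j|\le C/r_j$. We require that $\psi_0=1$ on $B_\tau(x_0)$, that $\psi_j=0$ where $|y-x_0|\ge2r_j$, and, for $j\ge1$, that $\psi_j=0$ where $|y-x_0|\le r_j/2$. Fix a Lipschitz function $\zeta$ with $\one_{[-1,1]}\le\zeta\le\one_{[-2,2]}$. We distinguish three kinds of indices.
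\begin{itemize}
\item[(a)] If $2r_j<\dO(x_0)$, put $\zeta_j=0$.
\item[(b)] If $2r_j\ge\dO(x_0)$ and $r_j\le r_*$, put $\ell_j=\max\{\eps\tau,4r_j\omega(4r_j)\}$ and $\zeta_j=\psi_j\,\zeta(y_d/\ell_j)$. Note that $\ell_j\le\eps r_j$.
\item[(c)] Otherwise put $\ell_j=r_j$ and $\zeta_j=\psi_j$.
\end{itemize}
In case (a), $\psi_j$ is supported in $\Omega\cap H$. In cases (b) and (c), it is supported in $\overline B_{4r_j}(0)$. In these two cases $\zeta_j$ has Lipschitz constant $C/\ell_j$, and $|y_d|\le4\ell_j$ and $\dO(y)\le4\ell_j$ on $E_j=\operatorname{supp}\zeta_j$. In case (b), the sets $\Omega$ and $H$ agree in $\overline B_{4r_j}(0)$ outside $\{|y_d|\le\ell_j\}$. Therefore the finite sum
\[
\chi=\sum_j(\psi_j-\zeta_j)=1-\sum_j\zeta_j
\]
is Lipschitz, takes values in $[0,1]$, and vanishes on the symmetric difference of $\Omega$ and $H$. In particular $\chi u\in S_H$ and $\chi w_R\in S_\Omega$.

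\emph{Step 4: Green's identity.} Pair \eqref{phidec} with $\chi u$, and use $\cE(u,\chi w_R)=(f,\chi w_R)$. We get
\begin{equation}\label{green}
m_\tau u(x_0)=(\phi,\zeta_0u)+(T_{R_0}^p\phi,\chi u)+\int_{[\tau,R_0]}\big[(f,\chi w_R)+\mathcal R_R\big]\,\pi_\tau(\mathrm dR),
\end{equation}
where
\begin{align*}
\mathcal R_R&=\cE(w_R,\chi u)-\cE(u,\chi w_R)\\
&=\frac12\iint\Delta_h\chi(y)\,\big[u(y)\cdot\bA(h)w_R(y+h)-u(y+h)\cdot\bA(h)w_R(y)\big]\,\nu(\mathrm dh)\dd y .
\end{align*}
Either $\zeta_0=0$ or $\ell_0=\eps\tau$. So \eqref{X}, \eqref{dual} with \eqref{resolvent}, and \eqref{Y} give, in turn,
\begin{equation}\label{easy}
\begin{gathered}
|(\phi,\zeta_0u)|\le C\eps^\alpha(Q+\Phi)V_0,\qquad|(T^p_{R_0}\phi,\chi u)|\le CV_0\frac{\|m_{R_0}u\|_\infty}{V(R_0)},\\
|(f,\chi w_R)|\le CV_0V(R)\|m_Rf\|_\infty .
\end{gathered}
\end{equation}

\emph{Step 5: the remainder.} By the symmetry between $y$ and $y+h$, we have $|\mathcal R_R|\le C\sum_jI_j$. The sum runs over the indices of kinds (b) and (c), and
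\[
I_j=\int_{E_j}\int\min\Big\{1,\frac{|h|}{\ell_j}\Big\}\,\big|u(y)\cdot\bA(h)w_R(y+h)-u(y+h)\cdot\bA(h)w_R(y)\big|\,\nu(\mathrm dh)\dd y .
\]
Write $\ell=\ell_j$, $\bar\ell=\max\{\ell,\tau\}$ and $t=\min\{\bar\ell,R\}$, so that $\tau\le t\le R$. For $|h|\le t$, we bound the last factor by $|u||\Delta_hw_R|+|w_R||\Delta_hu|$ and use the Cauchy--Schwarz inequality in $h$, together with \eqref{V}. For $|h|>t$ we estimate its two terms separately. With \eqref{averages} we find
\[
I_j\le\frac1{V(t)V(\ell\wedge t)}\int\Big[m_t(\one_{E_j}u)\,(e_tw_R+\nu_t*m_tw_R)+m_t(\one_{E_j}w_R)\,(e_tu+\nu_t*m_tu)\Big].
\]
The integrand vanishes outside the $t$-neighborhood $E_j^+$ of $E_j$. If $\ell\ge\tau$, then $t\le\ell$, and we use only the first bounds in \eqref{X} and \eqref{Y}. If $\ell<\tau$, then $t=\bar\ell=\tau$, and we use the second bounds as well. In both cases
\[
I_j\le(\ell/\bar\ell)^\alpha\,V(t)^{-2}\int_{E_j^+}X_tY_t .
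\]
On $E_j^+$ we have $W^\Omega_{t,R_0}\le CV(\bar\ell\wedge R_0)$ and $W^H_{t,R}\le CV(t)$. Moreover, $E_j^+$ lies in a slab of width $10\bar\ell$ and outside the ball of radius $(r_j/2-R)_+$ about $x_0$. Lemma~\ref{lem:kernels}\,ii) now gives $I_j\le C(Q+\Phi)V_0\,(\ell/\bar\ell)^\alpha Z_j(R)$, where
\[
Z_j(R)=\frac{V(\bar\ell\wedge R_0)}{V(\bar\ell\wedge R)}\,\frac{\bar\ell}{\bar\ell+R}\Big(\frac{\bar\ell+R}{r_j+R}\Big)^\gamma\frac{V(R)^2}{V(r_j+R)^2}.
\]

Let $j$ be of kind (b), and put $b=\bar\ell/r_j\le1$. Up to a constant factor, $Z_j(R)$ is bounded by
\[
b^\gamma\frac{V(\bar\ell)V(R)}{V(r_j)^2}\ \text{ for }R\le\bar\ell,\qquad
\frac{\bar\ell}R\Big(\frac R{r_j}\Big)^{2s+\gamma}\ \text{ for }\bar\ell<R\le r_j,\qquad
\frac{\bar\ell}R\ \text{ for }R>r_j .
\]
Hence
\[
\int_{[\tau,R_0]}Z_j\dd\pi_\tau\le C\Big(b^{2s+\gamma}+b\int_b^1x^{2s+\gamma-2}\dd x+b\Big)\le C\Theta(b).
\]
If $\ell_j\ge\tau$, then $b=4\omega(4r_j)$. By the choice of $r_*$, the sum of $\Theta(b)$ over these $j$ is at most $C\eps$. If $\ell_j<\tau$, then $b=2^{-j}$ and $\ell/\bar\ell\le\eps2^j$. Since $\Theta(b)\le Cb^s$ and $\alpha<s$, the sum of $(\ell/\bar\ell)^\alpha\Theta(b)$ over these $j$ is at most $C\eps^\alpha$.

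If $j$ is of kind (c), then $Z_j(R)\le V(R_0)V(R)/V(r_j)^2$. Its integral is at most $C(R_0/r_j)^{2s}$, and these numbers sum to at most $C\eps^{2s}$. Altogether
\[
\int_{[\tau,R_0]}|\mathcal R_R|\,\pi_\tau(\mathrm dR)\le C\eps^\alpha(Q+\Phi)V_0 .
\]
We insert this and \eqref{easy} into \eqref{green}, divide by $V_0$, and take the supremum over $x_0$. This gives
\[
Q\le C\eps^\alpha Q+C\Phi+C\|m_{R_0}u\|_\infty/V(R_0).
\]
It remains to fix $\eps$ with $C\eps^\alpha\le1/2$.
\end{proof}

\subsection{The optimal modulus of continuity}

We need two more lemmas. The first is an interior estimate. In it, and below, $\mathring T_R$ and $\mathring P_R$ denote the operators in \eqref{decomp} for $D=\R^d$ and $p=q+1$.

\begin{lemma}\label{lem:int}
Let $R$ be a scale, and let $u\in S$ solve $\bL u=f$ in $\Omega$. Suppose that $m_Ru\le MV(\dO+R)/V(R)$. Then $z_R=u-\mathring T_Ru$ satisfies
\[
a_R*m_Rz_R\le CV(R)^2\|m_Rf\|_\infty+CM\vartheta_R .
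\]
\end{lemma}

\begin{proof}
We have $\bL z_R+\lambda_Rz_R=f$ in $\Omega$. Where $\dO>3R$ we apply Lemma~\ref{lem:cacc}. Elsewhere $m_Rz_R\le a_R*m_Ru\le CM$, by \eqref{resolvent} and Lemma~\ref{lem:kernels}\,iii). Thus, on all of $\R^d$,
\[
m_Rz_R\le\mu*m_Rz_R+CV(R)^2\|m_Rf\|_\infty+CM\vartheta_R,
\]
with $\mu$ as in the proof of \eqref{resolvent}. Sum the Neumann series and use Lemma~\ref{lem:kernels}\,iv).
\end{proof}

The second lemma passes from averages to point values in the integrable case. There the matrix $\int\bA\dd\nu=\lim_{|\xi|\to\infty}\bM(\xi)$ is at least $c\delta^{-2}\mathbb I$. With $k_\delta=\delta^{-d}k(\cdot/\delta)$, it follows that
\begin{equation}\label{pointwise}
|v|\le C\delta^2|\bL v|+Ck_\delta*|v|\quad\text{a.e., for every }v\in L^2 .
\end{equation}

\begin{lemma}\label{lem:point}
If $v\in L^2$ and $|v|\le b+Ck_\delta*|v|$ a.e. for a number $b$, then $\|v\|_\infty\le C(b+\|m_\delta v\|_\infty)$.
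\end{lemma}

\begin{proof}
Split $k$ into a bounded part and a part of small $L^1$ norm. For $t\le\delta$ this gives $\|m_tv\|_\infty\le b+C\|m_\delta v\|_\infty+\frac12\|m_tv\|_\infty$. Absorb the last term and let $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
\textbf{Part a.} Extend $f$ by zero and assume $V(1)\|f\|_\infty=1$. We claim that
\begin{equation}\label{decay}
m_Ru\le CV(\dO+R)\qquad\text{for all scales }R.
\end{equation}
For $R\ge R_*$ this follows from \eqref{L2}. For $R<R_*$ it then follows from Proposition~\ref{prop:main} with $R_0=R_*$. Next we show that
\begin{equation}\label{modulus}
m_\tau(\Delta_hu)(x)\le CV(|h|)\qquad\text{for all scales }\tau\le|h|.
\end{equation}
If $\dO(x)\le2|h|$, this is contained in \eqref{decay}. Otherwise put $r=\dO(x)$, and use \eqref{decomp} to write
\[
u=\mathring T_r^{q+1}u+\int_{[\tau,r]}\mathring P_Rz_R\,\pi_\tau(\mathrm dR).
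\]
For $R\ge|h|$ and $v\in L^2$, Proposition~\ref{prop:half} and \eqref{resolvent} give
\begin{equation}\label{smoothdiff}
m_\tau(\Delta_h\mathring T_R^{q+1}v)=m_\tau(\mathring T_R^q\Delta_h\mathring T_Rv)\le\frac{V(|h|)}{V(R)}\,a_R*m_Rv .
\end{equation}
By \eqref{decay}, the first term of the decomposition therefore contributes at most $CV(|h|)$. For $R\le r$, Lemma~\ref{lem:int} with $M=CV(R)$ shows that $a_R*m_Rz_R\le CV(R)^2/V(r)$ at both $x$ and $x+h$. Hence
\[
m_\tau(\Delta_h\mathring P_Rz_R)(x)\le CV(|h|)V(R)/V(r).
\]
For $R>|h|$ this uses \eqref{smoothdiff}. For $R\le|h|$ it uses the triangle inequality and $m_\tau(\mathring P_Rz_R)\le a_R*m_Rz_R$. Integration in $R$ proves \eqref{modulus}.

In the singular case we let $R\to0$ in \eqref{decay} and $\tau\to0$ in \eqref{modulus}. In the integrable case, \eqref{pointwise} and Lemma~\ref{lem:point}, applied to $u/(\dO+\delta)$, give $|u|\le C(\dO+\delta)$. Consequently
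\[
|\Delta_hu|\le C(|h|+\delta)+Ck_\delta*|\Delta_hu|\quad\text{a.e. in }\R^d.
\]
Here we use \eqref{pointwise} if both $x$ and $x+h$ lie in $\Omega$, and the bound just proved otherwise. Lemma~\ref{lem:point} and \eqref{modulus} give the claim for $|h|\ge\delta$. A shorter $h$ is the difference of two vectors with lengths in $[\delta,2\delta]$.

\textbf{Part b.} Let $f\in C^1(\overline\Omega;\R^N)$. Constants may now depend on $f$ and $\bL$. Put $\eta=\zeta(\dO/t)$, with $\zeta$ as in Step 3 above, and $v=(1-\eta)u$. For $|h|=t$ we have $v(\cdot+h)\in S_\Omega$. On $S_\Omega$, the functional $\mathcal J(w)=\cE(w)-2(f,w)$ equals $\mathcal J(u)+\cE(w-u)$. Therefore
\[
0\le\mathcal J(v(\cdot+h))-\mathcal J(u)=\cE(\eta u)-2(\Delta_{-h}f,v).
\]
Taking $h=(\pm t,0,\dots,0)$ gives $2t\,|(\partial_1f,u)|\le\cE(\eta u)+o(t)$. On the other hand, \eqref{IMS}, part a) and \eqref{moments} give
\[
\cE(\eta u)\le C\Big(1+\int\min\Big\{1,\frac{|z|^2}{t^2}\Big\}V(2t+|z|)\,\nu(\mathrm dz)\Big)\int_{\{\dO\le2t\}}|u|\le\frac C{V(t)}\int_{\{\dO\le2t\}}|u| .
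\]
So the claim holds whenever the continuous quadratic form $f\mapsto(\partial_1f,\bL_\Omega^{-1}f)$ does not vanish at $f$. Let $c\ne0$ be a constant vector. The polarization of this form at the pair $(x_1c,\,c)$ equals $\frac12(c,\bL_\Omega^{-1}c)>0$. The form is thus not identically zero, and it is nonzero on an open dense set.
\end{proof}

\subsection{The maximum principle}

In this subsection $T_R=T_R^\Omega$.

\begin{lemma}\label{lem:smooth}
There is an integer $q'=q'(d,s)$ such that, for all scales $t\le R\le R_*$,
\[
m_t(T_R^{q'}f)\le C\,\frac{W^\Omega_{t,R}}{V(R)}\,\|m_Rf\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $\|m_Rf\|_\infty=1$ and $b_i=\frac12(d-is)_+$. We show by induction on $i$ that $\|m_t(T_R^jf)\|_\infty\le C_j(R/t)^{b_i}$ for all $j\ge i$ and all scales $t\le R$. For $i=0$ this follows from \eqref{resolvent} and \eqref{averages}. Assume it for $i$, and let $j\ge i+1$. The function $T_R^jf$ solves the system with right hand side $\lambda_R(T_R^{j-1}f-T_R^jf)$. We apply Proposition~\ref{prop:main} with $\tau=t$ and $R_0=R$. Since
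\[
\Phi\le\frac{C_j}{V(R)}\int_{[t,R]}\Big(\frac\sigma R\Big)^{s-b_i}\pi_t(\mathrm d\sigma)\le\frac{C_j}{V(R)}\Big(\frac Rt\Big)^{b_{i+1}},
\]
we obtain $m_t(T_R^jf)\le C_j(R/t)^{b_{i+1}}W^\Omega_{t,R}/V(R)$. This closes the induction. It proves the lemma once $b_{i+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Assume $|u|\le1$ in $\complement\Omega$.

\emph{Step 1: reduction to zero exterior data.} We construct $g\in S$ with $|g|\le1$ and $u-g\in S_\Omega$, such that $F=-\one_\Omega\bL g$ satisfies
\begin{equation}\label{F}
|F|\le CV(\tau)^{-2}\one_{\{\dO\le4\tau\}}+\int\one_{\{4\tau<\dO\le2|h|\}}\,\nu(\mathrm dh)\le CV(\dO+\tau)^{-2}.
\end{equation}
In the integrable case take $\tau=\delta$ and $g=u\one_{\complement\Omega}$.

In the singular case, the function $u/\max\{1,|u|\}$ belongs to $S$ and has the same exterior values as $u$. Its mollifications converge in $S$, so the solutions with these exterior values converge to $u$ in $L^2$. We may therefore assume that $u=g_0$ in $\complement\Omega$, where $g_0\in S$, $|g_0|\le1$, and $g_0$ has bounded derivatives. Let $g=\eta g_0$, where $\eta$ is a smooth cutoff equal to one on $\{\dO\le\tau\}$ and to zero on $\{\dO\ge2\tau\}$, with $\tau|\nabla\eta|+\tau^2|\nabla^2\eta|\le C$. For all sufficiently small $\tau$ we have $|\nabla^2g|\le C\tau^{-2}$, with $C$ independent of $g_0$. This gives \eqref{F}.

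Now $v=u-g\in S_\Omega$ solves $\bL v=F$ in $\Omega$. It suffices to prove that
\begin{equation}\label{goal}
\|m_\tau v\|_\infty\le C.
\end{equation}
Indeed, we then let $\tau\to0$ in the singular case, and use \eqref{pointwise} and Lemma~\ref{lem:point} in the integrable case. If $\tau>R_*$, then \eqref{goal} follows from \eqref{L2}. So let $\tau\le R_*$.

\emph{Step 2: we claim that}
\begin{equation}\label{TF}
m_R(T_R^nF)\le CV(R)^{-2}\vartheta_R\qquad(\tau\le R\le R_*).
\end{equation}
For $F\one_{\{\dO>R\}}$ this follows from \eqref{F}, \eqref{resolvent} and Lemma~\ref{lem:kernels}\,iv). For $F_1=F\one_{\{\dO\le R\}}$ we use duality. Let $\phi$ be normalized on $B_R(x)$, and let $\tau\le t\le R$. By flatness, $m_R(\one_{\{0<\dO\le t\}})\le C(t/R)^{1/2}\vartheta_R$. Together with Lemma~\ref{lem:layer} for $j=n$, \eqref{averages} and Lemma~\ref{lem:kernels}\,iv), this gives
\[
\int_{\{\dO\le t\}}|T_R^n\phi|\le C\,\frac{tV(t)}{RV(R)}\,\vartheta_R(x).
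\]
We use this with $t=4\tau\wedge R$ and with $t=2|h|\wedge R$. By \eqref{F} and \eqref{moments},
\[
|(F_1,T_R^n\phi)|\le C\vartheta_R(x)\Big[\frac{\tau/V(\tau)}{RV(R)}+\int_{|h|\le R}\frac{|h|V(|h|)}{RV(R)}\,\nu(\mathrm dh)+\nu(|h|>R)\Big]\le\frac{C\vartheta_R(x)}{V(R)^2}.
\]
This proves \eqref{TF}.

\emph{Step 3: summation over scales.} By \eqref{decomp} with $p=n+q'$,
\[
v=T_{R_*}^pv+\int_{[\tau,R_*]}v_R\,\pi_\tau(\mathrm dR),\qquad v_R=\lambda_R^{-1}P_RT_RF .
\]
The function $T^n_{R_*}v$ solves the system with right hand side $T_{R_*}^nF$. By \eqref{L2} and \eqref{TF} it is bounded in $L^2$, so Lemma~\ref{lem:smooth} gives $m_\tau(T_{R_*}^pv)\le C$. By \eqref{F} and \eqref{resolvent}, also $m_\tau v_\tau\le C$. For $R>\tau$, \eqref{TF}, \eqref{resolvent} and Lemma~\ref{lem:smooth} give
\begin{equation}\label{vR}
m_Rv_R\le C\vartheta_R,\qquad m_\tau v_R+V(R)^2m_\tau(\bL_\Omega v_R)\le C\,\frac{W^\Omega_{\tau,R}}{V(R)}\le C .
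\end{equation}
Fix $x$. By the second bound, the integral of $m_\tau v_R(x)$ over $R\ge\dO(x)$ is at most $C$.

It remains to treat $\tau<R<\dO(x)$. Put $\theta=R/\dO(x)$, so that $\vartheta_R(x)\le C\theta^{2s}$. Given $r\in[\tau,R]$, decompose $v_R$ by \eqref{decomp} with $D=\R^d$ and $p=q+1$. Proposition~\ref{prop:half}, Lemma~\ref{lem:int} with $M=C$, and \eqref{vR} give
\begin{align*}
m_\tau v_R(x)&\le(a_r*m_rv_R)(x)+C\int_{[\tau,r]}\Big(\frac{V(\sigma)^2}{V(R)^2}+\vartheta_\sigma(x)\Big)\pi_\tau(\mathrm d\sigma)\\
&\le C(R/r)^{d/2}\theta^{2s}+C(r/R)^{2s}.
\end{align*}
The final bound also holds for $0<r<\tau$, because $m_\tau v_R\le(R/\tau)^{d/2}m_Rv_R$. Choosing $r=R\theta^{2s/d}$, we get $m_\tau v_R(x)\le C(\theta^s+\theta^{4s^2/d})$. This is integrable against $\mathrm d\theta/\theta$ on $(0,1)$, and \eqref{goal} follows.
\end{proof}

\section{The Limit of Vanishing Horizon}\label{sec:limit}

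\noindent Let $\bA(h)=h\otimes h/|h|^2$, and let $k$ be a kernel from Example 1 or Example 2 that vanishes outside $B_1$. Denote by $\bL_\delta$, $\cE_\delta$ and $\bM_\delta$ the operator, form and symbol belonging to $\delta^{-d-2}k(h/\delta)\dd h$. The limiting operator is
\[
\bL_0u=-\frac12\int\bA(h)\,(h\cdot\nabla)^2u\;k(h)\dd h,
\]
with form $\cE_0$ and symbol $\bM_0$. For radial $k$ it is a positive multiple of the Navier--Lam\'e operator $-\Delta-2\nabla\operatorname{div}$.

\begin{theorem}\label{thm:limit}
Let $\Omega$ satisfy \eqref{dini}. Let $u_0\in C^3(\R^d;\R^d)$ have compact support, vanish on $\partial\Omega$, and solve $\bL_0u_0=f$ in $\Omega$. For $0<\delta\le1$, let $u_\delta$ solve $\bL_\delta u_\delta=f$ in $\Omega$ and vanish in $\complement\Omega$. Then
\[
\|u_\delta-u_0\|_{L^\infty(\Omega)}\le C\delta\,\|u_0\|_{C^3},
\]
with $C$ depending only on $k$ and $\Omega$. If $\nabla u_0$ does not vanish identically on $\partial\Omega$, then
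\[
\liminf_{\delta\to0}\delta^{-1}\|u_\delta-u_0\|_{L^1(\Omega)}>0.
\]
\end{theorem}

If $\Omega$ and $f$ are smooth, the classical solution is smooth up to the boundary, and any extension of it of class $C^3_c$ can serve as $u_0$.

\begin{proof}
Let $\|u_0\|_{C^3}=1$. Multiply $u_0$ by a smooth cutoff that equals one within distance $\delta$ of $\Omega$ and zero beyond distance $2\delta$. The product $\tilde u$ satisfies $|\tilde u|\le C\delta$ in $\complement\Omega$. In $\Omega$ we have $\bL_\delta\tilde u=\bL_\delta u_0$, and $|\bL_\delta u_0-f|\le C\delta$ by Taylor's formula. Thus $u_\delta-\tilde u$ is the sum of two solutions. One has zero exterior data and a right hand side bounded by $C\delta$. The other has zero right hand side and exterior data bounded by $C\delta$. The constants in Theorems~\ref{thm:reg} and~\ref{thm:max}, and the number $V(1)$, do not depend on $\delta$. The upper bound follows.

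For the lower bound let $U=u_0\one_\Omega\in H^1(\R^d;\R^d)$. Then $\cE_0(U)=(f,U)$. Since $u_\delta$ minimizes $\cE_\delta(w)-2(f,w)$ on $S_\Omega$, we have $(f,u_\delta)\ge2(f,U)-\cE_\delta(U)$. Hence
\[
(f,u_\delta-U)\ge\cE_0(U)-\cE_\delta(U).
\]
The inequality $x^2/2-1+\cos x\ge cx^2\min\{1,x^2\}$ gives
\[
\bM_0(\xi)-\bM_\delta(\xi)\ge c|\xi|^2\min\{1,\delta|\xi|\}^2\int\Big(\frac{\xi\cdot h}{|\xi|}\Big)^4\bA(h)k(h)\dd h\ge c|\xi|^2\min\{1,\delta|\xi|\}^2\,\mathbb I .
\]
Therefore $(f,u_\delta-U)\ge c\|\Delta_{\delta e}\nabla U\|_2^2$ for every unit vector $e$. Take $e$ normal to $\partial\Omega$ at a point where $\nabla u_0\ne0$. Near this point $\nabla U$ jumps across $\partial\Omega$, so $\|\Delta_{\delta e}\nabla U\|_2^2\ge c\delta$ for small $\delta$. Since $f$ is bounded, the proof is complete.
\end{proof}

\end{document}
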